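\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qu}[Thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wtB}{\widetilde{B}}
\newcommand{\LL}{\Lambda}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\parskip8pt
\setcounter{tocdepth}{1}

\title{Unique factorization in quantum upper cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the quantum parameter is not a root of unity, then every quantum upper cluster algebra is a maximal order whose reflexive ideals are generated by products of explicit prime elements. It is a unique factorization domain in the stronger sense of Chatters if its exchange matrix lies in the Kontsevich--Soibelman class $\cP$, but not in general.
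\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

We work over a commutative unique factorization domain $\Bbbk$ with field of fractions $K$, and we fix a unit $v \in \Bbbk$ of infinite order. The main examples are $\Bbbk = \Z[v^{\pm 1}]$, and a field of any characteristic in which $v$ is not a root of unity.

Let $m \ge n$, and let $(\LL,\wtB)$ be a compatible pair as in \cite{BZ}. Thus $\LL$ is a skew-symmetric integral form on $\Z^m$, and $\wtB = (b_{ik})$ is an integral $(m \times n)$-matrix whose columns $b^1,\ldots,b^n$ satisfy
\begin{equation}\label{eq:comp}
\LL(b^k,a) = d_ka_k \qquad (a \in \Z^m)
\end{equation}
for some positive integers $d_k$. We put $D := \operatorname{diag}(d_1,\ldots,d_n)$ and write $B$ for the upper $(n \times n)$-block of $\wtB$. The indices $1,\ldots,n$ are \emph{mutable}, and the remaining ones are \emph{frozen}.

The quantum torus $\cT$ has a $\Bbbk$-basis $\{X^a \mid a \in \Z^m\}$ with
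\[
X^aX^{a'} = v^{\LL(a,a')}X^{a+a'}.
\]
We set $X_i := X^{e_i}$. Each seed $t$ in the mutation class yields a quantum torus $\cT_t$ with basis $\{X_t^a\}$ inside the skew field of fractions $\cF$ of $\cT$. For a set $P$ of frozen indices, let $\cT_{t,P}$ be spanned by the $X_t^a$ with $a_f \ge 0$ for all $f \in P$. The \emph{quantum upper cluster algebra} with non-inverted frozen variables $P$ is
\[
\cU_P := \bigcap_t \cT_{t,P}.
\]
We abbreviate $\cU := \cU_\varnothing$.

The problem of deciding which commutative cluster algebras and upper cluster algebras are factorial was studied in \cite{GLS1}. Class groups were computed in \cite{GELS} for acyclic seeds. For upper cluster algebras of full rank there is a factoriality criterion \cite{CK} and a formula for the class group \cite{P}; see also \cite{PS}. Already in rank two these groups can be non-trivial.

We consider the corresponding problem for $\cU_P$. A non-zero element $\pi$ of a domain $R$ is \emph{normal} if $\pi R = R\pi$, and it is \emph{prime} if in addition $R/\pi R$ is a domain. Factoriality has two standard non-commutative versions. The first asks that $R$ be a maximal order all of whose reflexive ideals are generated by normal elements; compare \cite{AKMU}. The second goes back to Chatters \cite{C}. We call $R$ a \emph{Chatters UFD} if each non-zero prime ideal of $R$ contains a prime element. We do not require $R$ to be noetherian.

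Launois, Lenagan and Rigal \cite{LLR} showed that CGL extensions, generic quantized coordinate rings of simply connected semisimple groups, and generic quantum Grassmannians are Chatters UFDs. Goodearl and Yakimov \cite{GY} used unique factorization to construct quantum cluster structures on symmetric CGL extensions. At roots of unity, quantum upper cluster algebras were shown to be maximal orders in \cite{HLY}. We go in the direction opposite to \cite{GY}, and derive unique factorization from the cluster structure.

Let $Z$ be the centre of $\cT$. It is a Laurent polynomial ring over $\Bbbk$ in certain frozen monomials. Choose one prime $p \in Z$ from each class of associates. Let $\hat p$ be the product of $p$ with the monomial $X^a$, supported on $P$, for which the lowest exponent of each $X_f$ with $f \in P$ in $pX^a$ is zero. Put
\[
\Pi := \{X_f \mid f \in P\} \cup \{\hat p \mid p \text{ a chosen prime of } Z\}.
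\]

A skew-symmetrizable matrix is a \emph{triangular extension} of $B_1$ and $B_2$ if, after relabelling, it has diagonal blocks $B_1$ and $B_2$ and a non-negative lower left block. Following \cite{KS}, let $\cP$ be the smallest class of skew-symmetrizable matrices that contains the $(1 \times 1)$-matrix $(0)$ and is closed under mutations and triangular extensions.

\begin{Thm}\label{thm:mainresult}
For every compatible pair $(\LL,\wtB)$ and every set $P$ of frozen indices we have:
\begin{itemize}
\item[(i)]
$\cU_P$ is a maximal order. Up to units, its prime elements are the elements of $\Pi$. Each non-zero reflexive ideal is generated by a product of elements of $\Pi$, and the factors are unique up to order.
\item[(ii)]
For fixed $K$ and $v$, whether $\cU_P$ is a Chatters UFD depends only on $(B,D)$. This property of $(B,D)$ is preserved by mutations and by restriction to principal submatrices.
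\item[(iii)]
If $B \in \cP$, then $\cU_P$ is a Chatters UFD.
\item[(iv)]
Suppose that $b_{ij},b_{jk},b_{ki} > 0$ for three mutable indices, and that
\begin{equation}\label{eq:markov}
|b_{ij}b_{ji}| + |b_{jk}b_{kj}| + |b_{ki}b_{ik}| \le b_{ij}b_{jk}b_{ki}.
\end{equation}
Then $\cU_P$ is not a Chatters UFD.
\end{itemize}
\end{Thm}

Part (i) settles the first version of the problem for all seeds. Parts (iii) and (iv) show that the second version holds for a large class of seeds and fails in general. They do not decide it for every matrix; see Question~\ref{qu:red}.

In Section~\ref{sec2} we attach a seed-independent valuation to each element of $\Pi$. Section~\ref{sec3} uses these valuations to describe the reflexive ideals. In Section~\ref{sec4} the Chatters property is turned into a condition on monomials, and Section~\ref{sec5} shows that this condition passes to triangular extensions. Theorem~\ref{thm:mainresult} is proved in Section~\ref{sec6}, and Section~\ref{sec7} contains examples.

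\section{Divisibility in adjacent quantum tori}\label{sec2}

Since $v$ has infinite order, $Z$ is spanned by the $X^a$ with $a \in \ker\LL$. By \eqref{eq:comp}, such an $a$ is supported on the frozen indices. Frozen monomials do not change under mutation, so $Z$ is the centre of every $\cT_t$.

The sublattice $\ker\LL$ has a complement $L$ in $\Z^m$, and
\begin{equation}\label{eq:free}
\cT = \bigoplus_{a \in L} ZX^a.
\end{equation}
For a prime $p \in Z$, the ring $\cT/p\cT$ is a quantum torus over the domain $Z/pZ$. Hence it is a domain, and
\[
\nu_p(z) := \sup\{ s \mid z \in p^s\cT\}
\]
is a valuation on $\cT$. For a frozen index $f$, the lowest exponent $\nu_f(z)$ of $X_f$ in $z$ is also a valuation. Both extend uniquely to $\cF$.

Fix a mutable index $k$. The adjacent torus $\cT_k$ is obtained by replacing $X_k$ with
\[
X_k' := X^{-e_k+[b^k]_+} + X^{-e_k+[-b^k]_+}.
\]
Let $\cC$ be the subtorus generated by the $X_j^{\pm 1}$ with $j \ne k$. For $l \ge 0$ put
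\[
Q_l := (X_k')^lX_k^l \qquad\text{and}\qquad Q_l' := X_k^l(X_k')^l.
\]
Each of these is a product of $l$ elements of $\cC$ of the form
\begin{equation}\label{eq:binom}
v^\alpha X^{[b^k]_+} + v^\beta X^{[-b^k]_+}.
\end{equation}

The next lemma is the usual comparison of two adjacent tori; see \cite[Section~5]{BZ}.

\begin{Lem}\label{lem:adjacent}
An element $z = \sum_l X_k^lc_l$ with $c_l \in \cC$ lies in $\cT_k$ if and only if $X_k^{-l}c_{-l} \in (X_k')^l\cC$ for all $l > 0$. In this case $z = \sum_l (X_k')^lc_l'$, where the $c_l' \in \cC$ satisfy
\[
c_{-l}' = Q_lc_l \quad\text{and}\quad c_{-l} = Q_l'c_l' \qquad (l \ge 0).
\]
\end{Lem}

\begin{proof}
The sum $\sum_l X_k^l\Frac(\cC)$ in $\cF$ is direct, and its $l$-th summand contains $(X_k')^{-l}\cC$. So $z = \sum_l (X_k')^lc_l'$ holds if and only if $X_k^lc_l = (X_k')^{-l}c_{-l}'$ for all $l \in \Z$. These are the displayed equations. The first of them can always be solved for $c_{-l}'$ in $\cC$.
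\end{proof}

The proof of the following proposition is the argument of Gei{\ss}, Leclerc and Schr\"oer \cite[Proposition~3.5]{GLS2}, who treat divisibility by $v-1$. The statement about $\nu_f$ is also known; see for example \cite{FL}.

\begin{Prop}\label{prop:val}
The valuations $\nu_p$ and $\nu_f$ on $\cF$ are the same for all seeds.
\end{Prop}

\begin{proof}
Let $\nu$ be one of these valuations, and let $\nu'$ be its counterpart for $\cT_k$. They agree on $\cC$.

We claim that $\nu$ vanishes on \eqref{eq:binom}. The two exponents differ by $b^k \notin \ker\LL$, so the two terms lie in different summands of \eqref{eq:free} and have unit coefficients. This proves the claim for $\nu_p$. For $\nu_f$ we use that one of $[b_{fk}]_+$ and $[-b_{fk}]_+$ is zero.

Hence $\nu(Q_l) = \nu(Q_l') = 0$. For $z \in \cT \cap \cT_k$, Lemma~\ref{lem:adjacent} gives
\[
\nu(z) = \min_l \nu(c_l) = \min_l \nu(c_l') = \nu'(z).
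\]
The ring $\cT \cap \cT_k$ contains $X_1,\ldots,X_m$, so each element of $\cF$ is a quotient of two of its elements. Thus $\nu = \nu'$.
\end{proof}

For $\pi \in \Pi$ we write $\nu_\pi := \nu_f$ if $\pi = X_f$, and $\nu_\pi := \nu_p$ if $\pi = \hat p$. Then $\nu_\pi(\pi') = \delta_{\pi\pi'}$ for all $\pi,\pi' \in \Pi$.

\begin{Cor}\label{cor:sat}
An element $z \in \cF$ belongs to $\cU_P$ if and only if the following hold:
\begin{itemize}
\item[(i)] For each seed $t$ there is some $0 \ne c \in Z$ with $cz \in \cT_t$;
\item[(ii)] $\nu_\pi(z) \ge 0$ for all $\pi \in \Pi$.
\end{itemize}
\end{Cor}

\begin{proof}
Both conditions are clearly necessary. Assume that they hold, and take $t$ and $c$ as in (i). By Proposition~\ref{prop:val} we may compute the valuations in $\cT_t$. We have $\nu_p(cz) \ge \nu_p(c)$ for all $p$. As $Z$ is factorial, $c$ divides each coefficient of $cz$ in the decomposition \eqref{eq:free} of $\cT_t$. Thus $z \in \cT_t$. The inequalities $\nu_f(z) \ge 0$ for $f \in P$ now say that $z \in \cT_{t,P}$.
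\end{proof}

We use the following theorem of Berenstein and Zelevinsky \cite[Theorem~5.1]{BZ}, in its version over an arbitrary field \cite[Chapter~2]{GY}. For any choice of initial seed,
\begin{equation}\label{eq:bound}
\cU = \cT \cap \cT_1 \cap \cdots \cap \cT_n.
\end{equation}
By Corollary~\ref{cor:sat}, the equality over $K$ implies the equality over $\Bbbk$. The corollary also shows that $K\cU$ is the quantum upper cluster algebra over $K$, and that $\cU_P$ contains the variables of all seeds. In particular $\cU_P$ is an order in $\cF$.

\section{Reflexive ideals and prime elements}\label{sec3}

In this section let $R := \cU_P$. Ideals are two-sided. Conjugation by a frozen monomial preserves each $\cT_{t,P}$, so the elements of $\Pi$ are normal in $R$.

For a non-zero ideal $I$ of $R$ we set
\[
I^* := \{z \in \cF \mid zI \subseteq R\}
\qquad\text{and}\qquad
\nu_\pi(I) := \min_{r \in I}\nu_\pi(r).
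\]
The ideal $I$ is \emph{reflexive} if $I = \{z \in \cF \mid I^*z \subseteq R\}$. By \cite[Proposition~5.1.4]{MR}, the order $R$ is maximal if and only if, for all non-zero ideals $I$ and all $z \in \cF$, each of the inclusions $zI \subseteq I$ and $Iz \subseteq I$ implies $z \in R$.

\begin{Lem}\label{lem:extract}
Let $I$ be a non-zero ideal of $R$, and let $t$ be a seed. Then $cX_t^a \in I$ for some $0 \ne c \in Z$ and some $a \in \N^m$.
\end{Lem}

\begin{proof}
We apply the standard commutator argument for quantum tori, with $t$ as the initial seed. Choose $0 \ne z = \sum_{a \in L}c_aX^a \in I$ with as few non-zero coefficients $c_a \in Z$ as possible. Suppose that $c_a$ and $c_{a'}$ are non-zero for some $a \ne a'$. There is an $i$ with $\LL(e_i,a-a') \ne 0$. Since $v$ has infinite order,
\[
X_iz - v^{2\LL(e_i,a)}zX_i
\]
is a non-zero element of $I$ with fewer coefficients, a contradiction. So $z = c_aX^a$. Multiplying by a large power of $X_1 \cdots X_m$ makes the exponent non-negative.
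\end{proof}

\begin{Prop}\label{prop:refl}
The ring $R$ is a maximal order. If $I$ is a non-zero ideal and
\[
g := \prod_{\pi \in \Pi}\pi^{\nu_\pi(I)},
\]
with the factors taken in any order, then $I \subseteq gR$ and $I^* = Rg^{-1}$. In particular, $I$ is reflexive if and only if $I = gR$.
\end{Prop}

\begin{proof}
Suppose that $zI \subseteq R$ or $Iz \subseteq R$. With $c$ as in Lemma~\ref{lem:extract} we get $cz \in \cT_t$. So $z$ satisfies condition (i) of Corollary~\ref{cor:sat}. If even $zI \subseteq I$ or $Iz \subseteq I$, then $\nu_\pi(z) + \nu_\pi(I) \ge \nu_\pi(I)$ for all $\pi$, and therefore $z \in R$. Hence $R$ is a maximal order.

A non-zero element of $\cT$ is divisible by only finitely many primes of $Z$, so the product defining $g$ is finite. For $r \in I$, the element $g^{-1}r$ satisfies both conditions of Corollary~\ref{cor:sat}. Thus $I \subseteq gR$ and $Rg^{-1} \subseteq I^*$. Conversely, for $z \in I^*$ we have
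\[
\nu_\pi(zg) = \nu_\pi(z) + \nu_\pi(I) \ge 0
\]
for all $\pi$. Together with the first paragraph this gives $zg \in R$. The last assertion follows from $I^* = Rg^{-1}$.
\end{proof}

\begin{Cor}\label{cor:normal}
Each normal element of $R$ is the product of a unit with elements of $\Pi$, and these are unique up to order. It is prime if and only if exactly one element of $\Pi$ occurs, with multiplicity one.
\end{Cor}

\begin{proof}
Let $z$ be normal and $I := zR$. Then $I^* = Rz^{-1}$. Proposition~\ref{prop:refl} yields $Rz^{-1} = Rg^{-1}$, so $z^{-1}g$ is a unit. All $\nu_\pi$ vanish on units. Hence $\pi$ occurs exactly $\nu_\pi(z)$ times in any such factorization.

By Corollary~\ref{cor:sat} we have $\pi R = \{r \in R \mid \nu_\pi(r) > 0\}$, so each $\pi \in \Pi$ is prime. If $z$ is prime, then one of its factors $\pi$ lies in $zR$. Comparing valuations, we see that there is no further factor.
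\end{proof}

\section{Gradings and change of coefficients}\label{sec4}

Any group homomorphism $\Z^m \to G$ that vanishes on $b^1,\ldots,b^n$ defines a $G$-grading of $\cT$ for which all $X_k'$ are homogeneous. By Lemma~\ref{lem:adjacent} and \eqref{eq:bound}, $\cU_P$ is a graded subalgebra. This applies in particular to
\[
\Gamma := \Z^m/\wtB\Z^n.
\]
By \eqref{eq:comp}, the matrix $\wtB$ has rank $n$, and the map $\ker\LL \to \Gamma$ is injective.

We consider the following condition on $(\LL,\wtB)$:
\begin{itemize}
\item[(S)]
For each $a \in \N^m$, the ideal of $K\cU$ generated by $X^a$ is $K\cU$.
\end{itemize}

\begin{Prop}\label{prop:S}
The algebra $\cU_P$ is a Chatters UFD if and only if {\rm (S)} holds. In particular, {\rm (S)} is invariant under mutation.
\end{Prop}

\begin{proof}
Assume (S), and let $\mathfrak q$ be a non-zero prime ideal of $\cU_P$. Lemma~\ref{lem:extract} provides an element $cX^a \in \mathfrak q$. Write $1 = \sum_i u_iX^au_i'$ with $u_i,u_i' \in K\cU$. There is an element $Y = sX^h$, with $0 \ne s \in \Bbbk$ and $h \in \N^m$ supported on $P$, such that all $Yu_i$ and $u_i'Y$ lie in $\cU_P$. Then
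\[
cY^2 = \sum_i (Yu_i)(cX^a)(u_i'Y) \in \mathfrak q.
\]
This is a normal element of $\cU_P$. By Corollary~\ref{cor:normal} it is a unit times a product of prime elements. As these are normal, one of them lies in $\mathfrak q$.

Now suppose that some $X^a$ with $a \in \N^m$ generates a proper ideal $J$ of $K\cU$. This ideal is $\Gamma$-graded. The non-zero homogeneous components of an element of $Z$ are units of $K\cU$, so $J \cap Z = 0$. By Corollary~\ref{cor:normal}, each normal element of $\cU_P$ is a unit of $K\cU$ times a non-zero element of $Z$. Hence the non-zero ideal $J \cap \cU_P$ is disjoint from the multiplicative set of normal elements. Enlarge it to an ideal of $\cU_P$ that is maximal with this property. The result is a non-zero prime ideal that contains no prime element.
\end{proof}

Condition (S) only involves $K$. For the rest of this section and in Section~\ref{sec5} we therefore assume $\Bbbk = K$. The proof of the next lemma is an instance of Qin's correction technique \cite{Q1}.

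\begin{Lem}\label{lem:coeff}
Condition {\rm (S)} depends only on $(B,D)$.
\end{Lem}

\begin{proof}
For $g \in \Z^m$ let $\bar g \in \Z^n$ be its mutable part. For a finitely supported function $F\colon \Z^n \to K$ put
\[
[g,F] := \sum_r F(r)X^{g+\wtB r}.
\]
These are exactly the $\Gamma$-homogeneous elements of $\cT$. From \eqref{eq:comp} we get
\[
\LL(g+\wtB r,h+\wtB s) = \LL(g,h) + r^TD\bar h - s^TD\bar g + r^TDBs.
\]
Consequently
\begin{equation}\label{eq:prod}
[g,F]\,[h,G] = v^{\LL(g,h)}[g+h,H],
\end{equation}
where $H$ is determined by $F,G,\bar g,\bar h,B$ and $D$.

We claim that the condition $[g,F] \in \cU$ depends only on $F,\bar g,B$ and $D$. The part of $[g,F]$ with $X_k$-exponent $-l$ is $[g,F_l]$, where $F_l$ is the restriction of $F$ to the $r$ with $g_k + (Br)_k = -l$. By Lemma~\ref{lem:adjacent} and \eqref{eq:bound}, we have to test whether $[g,F_l] \in (X_k')^l\cT$ for all $k$ and all $l > 0$. A cofactor is automatically homogeneous, because $\cT$ is a domain. Moreover $X_k' = [-e_k+[-b^k]_+,\chi]$, where $\chi$ is the characteristic function of $\{0,e_k\}$. So the claim follows from \eqref{eq:prod}.

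Suppose that $(\LL,\wtB)$ satisfies (S), and let $(\LL',\wtB')$ be a compatible pair with $m'$ rows and the same $(B,D)$. Given $a' \in \N^{m'}$, choose $a \in \N^m$ with the same mutable part. Taking the component of degree $0$ in an expression for $1$, we obtain
\[
1 = \sum_i\, [g_i,F_i]\,X^a\,[-a-g_i,G_i]
\]
with all factors in $\cU$. Choose $g_i' \in \Z^{m'}$ with the same mutable part as $g_i$. By the claim, $[g_i',F_i]$ and $[-a'-g_i',G_i]$ lie in the quantum upper cluster algebra of $(\LL',\wtB')$. By \eqref{eq:prod} there are integers $\epsilon_i$ with
\[
1 = \sum_i v^{\epsilon_i}[g_i',F_i]\,X^{a'}\,[-a'-g_i',G_i].
\qedhere
\]
\end{proof}

Let $S$ be a set of mutable indices. \emph{Freezing} $S$ means deleting the columns $b^k$ with $k \in S$. This gives a compatible pair with the same torus, and its quantum upper cluster algebra is
\[
\cU^S = \cT \cap \bigcap_{k \notin S}\cT_k.
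\]
By Lemma~\ref{lem:adjacent}, an element of $\cT$ without negative powers of $X_k$ lies in $\cT_k$. Hence
\begin{equation}\label{eq:freeze}
(\cU^S)_S \subseteq \cU \subseteq \cU^S.
\end{equation}
The second inclusion shows that (S) is preserved by freezing.

\begin{Lem}\label{lem:triangle}
Suppose that $n = 3$, that $b_{12},b_{23},b_{31} > 0$, and that \eqref{eq:markov} holds for $(i,j,k) = (1,2,3)$. Then {\rm (S)} fails.
\end{Lem}

\begin{proof}
Put $\beta_1 := |b_{23}b_{32}|$, $\beta_2 := |b_{31}b_{13}|$, $\beta_3 := |b_{12}b_{21}|$ and $\tau := b_{12}b_{23}b_{31}$. Since $B$ is skew-symmetrizable, we also have $\tau = |b_{21}b_{32}b_{13}|$. So there are positive integers $\lambda_1,\lambda_2,\lambda_3$ with
\[
s_1 := \lambda_2|b_{21}| = \lambda_3b_{31},\quad
s_2 := \lambda_3|b_{32}| = \lambda_1b_{12},\quad
s_3 := \lambda_1|b_{13}| = \lambda_2b_{23}.
\]
These equations give $\lambda_k/s_k = \beta_k/\tau$. They also show that
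\[
\deg X^a := \lambda_1a_1+\lambda_2a_2+\lambda_3a_3
\]
defines a $\Z$-grading of $\cU$.

Let $0 \ne z \in \cU$ be homogeneous of degree $\delta$. Let $l_k \ge 0$ be minimal such that all exponents of $X_k$ in $z$ are at least $-l_k$, and put $\sigma := \sum_k \lambda_kl_k$. Clearly $\delta + \sigma \ge 0$. We claim that
\[
\delta + \sigma \ge s_kl_k \qquad (k = 1,2,3).
\]
By symmetry we may assume $k = 1$ and $l_1 > 0$. By Lemma~\ref{lem:adjacent}, the part of $z$ with $X_1$-exponent $-l_1$ is a non-zero multiple of $(X_1')^{l_1}$. Its highest and lowest $X_2$-exponents therefore differ by at least $l_1|b_{21}|$. So $z$ contains a monomial $X^a$ with
\[
a_1 = -l_1,\qquad a_2 \ge -l_2 + l_1|b_{21}|,\qquad a_3 \ge -l_3.
\]
This proves the claim. Using \eqref{eq:markov}, we get
\[
\sigma = \sum_k \frac{\beta_k}{\tau}\,s_kl_k \le \frac{\beta_1+\beta_2+\beta_3}{\tau}\,(\delta+\sigma) \le \delta+\sigma.
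\]
Thus $\delta \ge 0$. It follows that the ideal generated by $X_1$ is concentrated in positive degrees, so it is proper.
\end{proof}

\section{Triangular extensions}\label{sec5}

\begin{Lem}\label{lem:rankone}
If $n = 1$, then {\rm (S)} holds.
\end{Lem}

\begin{proof}
The frozen variables are units of $\cU$. So it is enough to show that an ideal containing $X_1^N$ with $N \ge 1$ also contains $X_1^{N-1}$. Put $h_\pm := -e_1 + [\pm b^1]_+$ and $\alpha_\pm := N\LL(h_\pm,e_1)$. Then
\[
X_1'X_1^N = \sum_\pm v^{\alpha_\pm}X^{h_\pm+Ne_1},
\qquad
X_1^NX_1' = \sum_\pm v^{-\alpha_\pm}X^{h_\pm+Ne_1}.
\]
The determinant of this system is $v^{Nd_1}-v^{-Nd_1} \ne 0$. Hence the ideal contains $X^{h_++Ne_1}$, which is a unit times $X_1^{N-1}$.
\end{proof}

We need a second condition on $(\LL,\wtB)$:
\begin{itemize}
\item[(N)]
For each mutable $k$, the algebra $\cU$ contains an element
\[
z_k = X^{-e_k} + \sum_{r \in \N^n,\; r_k > 0} c_rX^{-e_k+\wtB r}
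\qquad (c_r \in K).
\]
\end{itemize}
Recall that $B$ admits a \emph{reddening sequence} if and only if there is a seed in which the $g$-vectors of the mutable variables have mutable parts $-e_1,\ldots,-e_n$, in some order. Such matrices are called injective-reachable in \cite{Q1}.

\begin{Lem}\label{lem:N}
\begin{itemize}
\item[(i)] If $B$ admits a reddening sequence, then {\rm (N)} holds.
\item[(ii)] Condition {\rm (N)} is preserved by freezing.
\end{itemize}
\end{Lem}

\begin{proof}
We use the decomposition of a quantum mutation into a monomial map and conjugation by a quantum dilogarithm \cite{FG}, with signs chosen according to the sign coherence of $c$-vectors \cite{GHKK}; compare \cite{Ke}. It shows that a quantum cluster variable with extended $g$-vector $g$ has the form
\[
x = E\,X^gE^{-1},
\]
where $E$ is a formal power series in $X^{b^1},\ldots,X^{b^n}$ with constant term $1$. The series $E$ is a product of quantum dilogarithms. It is defined over $K$ because $v$ is not a root of unity.

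Under the assumption of (i) we can choose $x$ with $\bar g = -e_k$. By \eqref{eq:comp}, $X^g$ commutes with $X^{\wtB r}$ whenever $r_k = 0$. Therefore
\[
X^{-g}x = (X^{-g}EX^g)E^{-1} \equiv 1
\]
modulo the terms $X^{\wtB r}$ with $r_k > 0$. Multiplying $x$ by a frozen monomial and a scalar, we obtain $z_k$.

For (ii), let $k \notin S$. The algebra $\cU^S$ contains $z_k$ and is graded by $\Z^m/\sum_{j \notin S}\Z b^j$. As $\wtB$ has rank $n$, the terms of $z_k$ with $r_j = 0$ for all $j \in S$ form one homogeneous component. This component has the required form.
\end{proof}

The next proposition is the main step. It says that in (S) one need not invert frozen variables whose rows are non-negative. The map $\rho$ in its proof is closely related to the freezing operators of \cite{Q2}.

\begin{Prop}\label{prop:poly}
Assume {\rm (S)} and {\rm (N)}. Let $P$ be a set of frozen indices with $b_{fk} \ge 0$ for all $f \in P$ and all mutable $k$. If $a \in \N^m$ vanishes on $P$, then $X^a$ generates the unit ideal of $\cU_P$.
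\end{Prop}

\begin{proof}
We use induction on $|P|$, for all compatible pairs at once. The case $P = \varnothing$ is (S). Let $f \in P$ and $P' := P \setminus \{f\}$, and let $J$ be the ideal of $\cU_P$ generated by $X^a$.

By induction, $1 = \sum_i u_iX^au_i'$ with $u_i,u_i' \in \cU_{P'}$. Multiplying on the left and on the right by a large power of $X_f$, we find that $X_f^N \in J$ for some $N$. It now suffices to prove
\begin{equation}\label{eq:nak}
1 \in J + X_f\cU_P.
\end{equation}
Indeed, if $1 \equiv X_fz$ modulo $J$ with $z \in \cU_P$, then $1 \equiv (X_fz)^N \equiv 0$, because $X_f$ is normal.

Let $\rho\colon \cU_P \to \cT$ be the algebra homomorphism that deletes all terms with a positive exponent of $X_f$. Its kernel is $X_f\cU_P$, by Corollary~\ref{cor:sat}. So \eqref{eq:nak} is equivalent to $1 \in \rho(J)$.

Put $S := \{k \mid b_{fk} > 0\}$ and $\cV := (\cU^S)_{P'}$. Since $b_{fk} = 0$ for $k \notin S$, the algebra $\cV$ is graded by the exponent of $X_f$. As $X_f$ is a unit of $\cV$, we have
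\[
\cV = \bigoplus_{j \in \Z} X_f^j\cV_0.
\]
The pair obtained by freezing $S$ satisfies (S) and (N), by \eqref{eq:freeze} and Lemma~\ref{lem:N}(ii). So by induction $X^a$ generates the unit ideal of $\cV$. We take the component of degree $0$ in an expression for $1$, and move the powers of $X_f$ past $X^a$. This gives
\begin{equation}\label{eq:V0}
1 = \sum_i w_iX^aw_i' \qquad\text{with } w_i,w_i' \in \cV_0.
\end{equation}

We claim that $\cV_0 \subseteq \rho(\cU_P)$. The elements $z_k$ from (N) lie in $\cU_P$, because the rows indexed by $P$ are non-negative. For $k \in S$, each term of $z_k$ other than $X^{-e_k}$ has a positive exponent of $X_f$. Thus $\rho(z_k) = X_k^{-1}$.

Now let $w \in \cV_0$. Choose a monomial $Y$ in the $X_k$ with $k \in S$ such that $Yw$ has no negative exponents at $S$. By \eqref{eq:freeze} we have $Yw \in \cU_P$, and clearly $\rho(Yw) = Yw$. Since $Y^{-1} \in \rho(\cU_P)$, we obtain $w \in \rho(\cU_P)$, as claimed.

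Finally $\rho(X^a) = X^a$, so \eqref{eq:V0} shows that $1 \in \rho(J)$.
\end{proof}

\begin{Cor}\label{cor:triang}
Let $\{1,\ldots,n\} = I_1 \sqcup I_2$ with $b_{ij} \ge 0$ for all $i \in I_2$ and $j \in I_1$. Assume the following:
\begin{itemize}
\item[(i)] The pair obtained by freezing $I_1$ satisfies {\rm (S)};
\item[(ii)] The pair obtained by freezing $I_2$ satisfies {\rm (S)} and {\rm (N)}.
\end{itemize}
Then $(\LL,\wtB)$ satisfies {\rm (S)}.
\end{Cor}

\begin{proof}
Let $a \in \N^m$, and let $J$ be the ideal of $\cU$ generated by $X^a$. By (i) we can write $1 = \sum_i u_iX^au_i'$ with $u_i,u_i' \in \cU^{I_1}$. By \eqref{eq:freeze} there is some $h \in \N^m$, supported on $I_1$, such that all $X^hu_i$ and $u_i'X^h$ lie in $\cU$. Hence $X^{2h} \in J$.

By (ii), Proposition~\ref{prop:poly} applies to the pair obtained by freezing $I_2$, with $P = I_2$. So $X^{2h}$ generates the unit ideal of $(\cU^{I_2})_{I_2}$. This algebra is contained in $\cU$ by \eqref{eq:freeze}. Thus $1 \in J$.
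\end{proof}

\section{Proof of the main result}\label{sec6}

\begin{Thm}\label{thm:P}
If $B \in \cP$, then every compatible pair with principal part $B$ satisfies {\rm (S)} and {\rm (N)}.
\end{Thm}

\begin{proof}
The existence of a reddening sequence is preserved by mutations \cite{M2,Q1} and by triangular extensions \cite{CL}. So every matrix in $\cP$ has one, and (N) follows from Lemma~\ref{lem:N}(i).

Let $\cP_0$ be the class of those $B \in \cP$ for which all compatible pairs with principal part $B$ satisfy (S). It contains $(0)$ by Lemma~\ref{lem:rankone}. It is closed under mutations by Proposition~\ref{prop:S}, and under triangular extensions by Corollary~\ref{cor:triang}. Hence $\cP_0 = \cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainresult}]
Part (i) is the combination of Proposition~\ref{prop:refl} and Corollary~\ref{cor:normal}. By Proposition~\ref{prop:S}, the other three parts are statements about (S).

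Condition (S) depends only on $(B,D)$ by Lemma~\ref{lem:coeff}. It is invariant under mutation by Proposition~\ref{prop:S}, and it is preserved by freezing by \eqref{eq:freeze}. This gives (ii). Part (iii) follows from Theorem~\ref{thm:P}. For (iv), freeze all mutable indices except $i,j,k$ and apply Lemma~\ref{lem:triangle}.
\end{proof}

\begin{Qu}\label{qu:red}
Is $\cU_P$ a Chatters UFD whenever $B$ admits a reddening sequence?
\end{Qu}

\section{Examples}\label{sec7}

Every acyclic matrix lies in $\cP$, since it is built by adding one source at a time. Consider for instance
\[
\wtB = B = \begin{pmatrix} 0 & 2 \\ -2 & 0 \end{pmatrix}.
\]
The commutative cluster algebra over $\C$ is not factorial, because of the relation $x_1x_1' = (x_2+i)(x_2-i)$; see \cite{GLS1}. Its quantization is a Chatters UFD over $\C[v^{\pm 1}]$, and also over $\C$ for each non-zero $v$ that is not a root of unity.

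Ervin and Jackson \cite{EJ} proved that all Banff quivers lie in $\cP$. Let $\Sigma$ be a connected triangulable surface with at least two marked points, all on the boundary. Muller \cite[Section~9]{M1} showed that the quiver of $\Sigma$ is Banff. He also showed that the Kauffman skein algebra of $\Sigma$, localized at the boundary arcs, is the associated quantum upper cluster algebra. By Theorem~\ref{thm:mainresult}(iii), this localized skein algebra is a Chatters UFD over $\Z[v^{\pm 1}]$.

Finally, let $B$ be a skew-symmetric $(3 \times 3)$-matrix. By \cite{BBH}, it is mutation equivalent to one of the following:
\begin{itemize}
\item[(a)] an acyclic matrix;
\item[(b)] an oriented triangle with multiplicities $x,y,z$ such that $x^2+y^2+z^2 \le xyz$;
\item[(c)] an oriented triangle with multiplicities $2,r,r$ for some $r \ge 2$.
\end{itemize}
The algebra $\cU_P$ is a Chatters UFD in case (a), and it is not in case (b). Theorem~\ref{thm:mainresult}(i) holds in all three cases, so the two versions of unique factorization differ in case (b). Our results do not decide the Chatters property in case (c).

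\begin{thebibliography}{AKMU}

\bibitem[AKMU]{AKMU}
G. Q. Abbasi, S. Kobayashi, H. Marubayashi, A. Ueda,
\emph{Noncommutative unique factorization rings}.
Comm. Algebra 19 (1991), 167--198.

\bibitem[BBH]{BBH}
A. Beineke, T. Br\"ustle, L. Hille,
\emph{Cluster-cyclic quivers with three vertices and the Markov equation}.
Algebr. Represent. Theory 14 (2011), 97--112.

\bibitem[BZ]{BZ}
A. Berenstein, A. Zelevinsky,
\emph{Quantum cluster algebras}.
Adv. Math. 195 (2005), 405--455.

\bibitem[CK]{CK}
P. Cao, B. Keller, F. Qin,
\emph{The valuation pairing on an upper cluster algebra}.
J. Reine Angew. Math. 806 (2024), 71--114.

\bibitem[CL]{CL}
P. Cao, F. Li,
\emph{Uniform column sign-coherence and the existence of maximal green sequences}.
J. Algebraic Combin. 50 (2019), 403--417.

\bibitem[C]{C}
A. W. Chatters,
\emph{Non-commutative unique factorization domains}.
Math. Proc. Cambridge Philos. Soc. 95 (1984), 49--54.

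\bibitem[EJ]{EJ}
T. J. Ervin, B. Jackson,
\emph{Answering two OPAC problems involving Banff quivers}.
Algebr. Comb. 7 (2024).

\bibitem[FL]{FL}
J. Fei, T. Liu,
\emph{Common crystal lattices and upper global bases for quantum cluster algebras}.
Preprint (2026), arXiv:2611.38705.

\bibitem[FG]{FG}
V. Fock, A. Goncharov,
\emph{The quantum dilogarithm and representations of quantum cluster varieties}.
Invent. Math. 175 (2009), 223--286.

\bibitem[GELS]{GELS}
A. Garcia Elsener, P. Lampe, D. Smertnig,
\emph{Factoriality and class groups of cluster algebras}.
Adv. Math. 358 (2019), 106858.

\bibitem[GLS1]{GLS1}
C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Factorial cluster algebras}.
Doc. Math. 18 (2013), 249--274.

\bibitem[GLS2]{GLS2}
C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Quantum cluster algebras and their specializations}.
J. Algebra 558 (2020), 411--422.

\bibitem[GY]{GY}
K. Goodearl, M. Yakimov,
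\emph{Quantum cluster algebra structures on quantum nilpotent algebras}.
Mem. Amer. Math. Soc. 247 (2017), no. 1169.

\bibitem[GHKK]{GHKK}
M. Gross, P. Hacking, S. Keel, M. Kontsevich,
\emph{Canonical bases for cluster algebras}.
J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[HLY]{HLY}
S. Huang, T. T. Q. L\^e, M. Yakimov,
\emph{Root of unity quantum cluster algebras and Cayley--Hamilton algebras}.
Trans. Amer. Math. Soc. 376 (2023).

\bibitem[Ke]{Ke}
B. Keller,
\emph{On cluster theory and quantum dilogarithm identities}.
In: Representations of algebras and related topics, Eur. Math. Soc., Z\"urich, 2011, 85--116.

\bibitem[KS]{KS}
M. Kontsevich, Y. Soibelman,
\emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}.
Preprint (2008), arXiv:0811.2435.

\bibitem[LLR]{LLR}
S. Launois, T. H. Lenagan, L. Rigal,
\emph{Quantum unique factorisation domains}.
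J. London Math. Soc. (2) 74 (2006), 321--340.

\bibitem[MR]{MR}
J. C. McConnell, J. C. Robson,
\emph{Noncommutative Noetherian rings}.
Graduate Studies in Mathematics, 30. Amer. Math. Soc., Providence, 2001.

\bibitem[M1]{M1}
G. Muller,
\emph{Skein and cluster algebras of marked surfaces}.
Quantum Topol. 7 (2016), 435--503.

\bibitem[M2]{M2}
G. Muller,
\emph{The existence of a maximal green sequence is not invariant under quiver mutation}.
Electron. J. Combin. 23 (2016), Paper 2.47.

\bibitem[P]{P}
M. Pompili,
\emph{On class groups of upper cluster algebras}.
Trans. Amer. Math. Soc. 378 (2025).

\bibitem[PS]{PS}
M. Pompili, D. Smertnig,
\emph{Factoriality and class groups of upper cluster algebras and finite Laurent intersection rings: a computational approach}.
Preprint (2026), arXiv:2601.07520.

\bibitem[Q1]{Q1}
F. Qin,
\emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}.
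Duke Math. J. 166 (2017), 2337--2442.

\bibitem[Q2]{Q2}
F. Qin,
\emph{Applications of the freezing operators on cluster algebras}.
Preprint (2024).

\end{thebibliography}
\end{document}
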